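\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\roman*),topsep=2pt,itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pmw}{\operatorname{pmw}}
\newcommand{\Mpmw}{M\text{-}\operatorname{pmw}}
\newcommand{\por}{\operatorname{mp}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\zero}{\mathbf{0}}

\title{Recognising braces of perfect matching width ten is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perfect matching width plays the role of treewidth in the theory of matching minors.
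Braces of width two can be recognised in polynomial time, while for larger widths only approximation algorithms are known.
We prove that approximation is unavoidable.
Deciding whether a graph has perfect matching width at most ten is NP-complete, both for braces and for bricks.
The hardness comes with a gap that grows linearly with the width.
Hence, unless $\mathrm{P}=\mathrm{NP}$, the parameter cannot be approximated within a factor below $21/20$, even if the exponent of the running time may depend on the width.
We obtain the same results, with the factor $11/10$, for $M$-perfect matching width and for the cyclewidth of digraphs.
\end{abstract}

\section{Introduction}

Norine~\cite{norine} proposed perfect matching width as a counterpart of treewidth that sees only the perfect matchings of a graph, and used it to test for Pfaffian orientations.
It has since become the basic parameter in the study of matching minors.
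In bipartite graphs it obeys a grid theorem~\cite{hrw}, and where it is bounded one can count perfect matchings and test for a fixed matching minor in polynomial time~\cite{gkw}.
These algorithms work along a decomposition, so one would like to know how well a decomposition can be found.

For the classical width parameters, this problem becomes easy once the width $k$ is fixed.
That is the case for treewidth~\cite{acp} and, by a theorem of Oum and Seymour~\cite{os}, for the branch-width of every integer valued symmetric submodular function given by an oracle.
Giannopoulou, Hatzel and Wiederrecht~\cite{ghw} took the first step towards such a result for perfect matching width.
They characterised the braces of width two and gave a polynomial time algorithm that recognises them.
They did the same for bipartite graphs of $M$-perfect matching width two.

Beyond width two, the known algorithms are approximate.
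For bipartite graphs the first one is due to Hatzel, Rabinovich and Wiederrecht~\cite{hrw}, who translated the problem into one about the \emph{cyclewidth} of digraphs.
Giannopoulou, Kreutzer and Wiederrecht~\cite{gkw} find a decomposition of width $O(k^2)$ in time $2^{O(k\log k)}n^{O(1)}$.
Bowler et al.~\cite{bowler} bound directed treewidth linearly in terms of cyclewidth.
Together with \cite{hrw,jrst}, this gives a constant factor approximation in polynomial time for bipartite graphs of bounded width.

We show that neither an exact algorithm nor an approximation scheme exists for fixed width, unless $\mathrm{P}=\mathrm{NP}$.
Our main result is proved in Section~\ref{sec:pmw}.

\begin{theorem}\label{thm:main}
Let $k\geq 10$ be a fixed even integer and $r:=\lfloor k/10\rfloor$.
It is NP-hard to distinguish graphs $G$ with $\pmw(G)\leq k$ from graphs with $\pmw(G)\geq k+r/2$.
This remains true if $G$ is required to be a $2r$-extendable brace, and also if $G$ is required to be a brick.
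\end{theorem}

\begin{corollary}\label{cor:main}
The following statements hold for braces, and they also hold for bricks.
\begin{enumerate}
\item Deciding whether $\pmw(G)\leq k$ is NP-complete for every fixed even $k\geq 10$ and for every fixed $k\geq 30$.
\item Let $1\leq c<21/20$ and $d\geq 0$.
Unless $\mathrm{P}=\mathrm{NP}$, no algorithm that runs in polynomial time on every class of bounded perfect matching width always finds a decomposition of width at most $c\cdot\pmw(G)+d$.
\end{enumerate}
\end{corollary}

So perfect matching width joins twin-width~\cite{twin} and mim-width~\cite{mim} among the parameters whose recognition is hard for a constant value.
Neither the reduction to bricks and braces nor high extendability, the two main tools of~\cite{ghw}, removes this difficulty.
Our results leave open the widths $3\leq k\leq 9$ and the odd widths between $11$ and $29$.

One might hope that prescribing a perfect matching $M$ helps, since $M$-perfect matching width behaves better under contractions~\cite{ghw}.
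In Section~\ref{sec:Mpmw} we show that it does not.

\begin{theorem}\label{thm:M}
Let $k\geq 10$ be a fixed even integer and $r:=\lfloor k/10\rfloor$.
Given a brace $B$ and a perfect matching $M$ of $B$, it is NP-hard to distinguish $\Mpmw(B)\leq k$ from $\Mpmw(B)\geq k+r$.
The same holds for the cyclewidth of a digraph.
Moreover, for every fixed integer $w\geq 10$ and each of these two parameters, it is NP-complete to decide whether the parameter is at most $w$.
\end{theorem}

The hardness arises at a single vertex of the decomposition tree.
In Section~\ref{sec:potentials} we describe the three cuts at such a vertex by an order preserving map into the set of integer triples with exactly one odd coordinate.
Linear programming duality was used in a related way by Bowler et al.~\cite{bowler}.
This ordered set contains a four-element crown, and Pratt and Tiuryn~\cite{pt} showed that solving inequalities over a crown is NP-complete.
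In Section~\ref{sec:construction} we give a direct proof of the version we need and encode it in a brace.
The brace has a dense part of constant size that forces a balanced split into three, a device known from the hardness of branchwidth on split graphs~\cite{kkm}.
The remaining task, carried out in Sections~\ref{sec:pmw} and~\ref{sec:Mpmw}, is to choose this part so that every good split confines the variables to a crown.

\subsection{Preliminaries}

Graphs are finite and simple.
A bipartite graph is called $B$ and has colour classes $V_1$ and $V_2$.
We refer to~\cite{lp} for background on matchings.

Let $G$ be a graph with a perfect matching.
For $X\subseteq V(G)$, the set of edges with exactly one end in $X$ is denoted by $\partial(X)$.
The \emph{matching porosity} $\por(X)$ is the maximum of $|N\cap\partial(X)|$ over all perfect matchings $N$ of $G$.
It is at most $|X|$ and has the same parity as $|X|$.
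It is the weight of a maximum weight perfect matching, so it can be computed in polynomial time.

A \emph{perfect matching decomposition} of $G$, or just a \emph{decomposition}, is a tree whose inner vertices have degree three and whose leaves are identified with the vertices of $G$.
Each edge of the tree splits $V(G)$ into two sets of equal matching porosity.
The largest of these porosities is the \emph{width} of the decomposition, and the \emph{perfect matching width} $\pmw(G)$ is the least width of a decomposition.
Each inner vertex of the tree splits $V(G)$ into three sets, which we call its \emph{parts}.

For a perfect matching $M$, an \emph{$M$-decomposition} is a decomposition in which the two ends of each edge of $M$ have a common neighbour in the tree.
The least width of an $M$-decomposition is the \emph{$M$-perfect matching width} $\Mpmw(G)$.

The \emph{$M$-direction} of a bipartite graph $B$ is the digraph on the vertex set $M$ with an arc from $e$ to $f\neq e$ whenever the end of $e$ in $V_1$ is adjacent to the end of $f$ in $V_2$.
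The \emph{cyclewidth}~\cite{hrw} of a digraph is defined like perfect matching width, except that a cut is measured by the largest number of its arcs, in either direction, that lie on a family of disjoint directed cycles.
Such families in the $M$-direction correspond to the perfect matchings of $B$, and removing the leaves of an $M$-decomposition gives a decomposition of the $M$-direction.
Hence $\Mpmw(B)$ equals the cyclewidth of the $M$-direction whenever either number is at least two.

\subsubsection*{Extendability, bricks and braces}

A connected graph with a perfect matching and at least $2\ell+2$ vertices is \emph{$\ell$-extendable} if each matching of size $\ell$ is contained in a perfect matching.
Bricks and braces are the non-bipartite and the bipartite matching covered graphs without non-trivial tight cuts.
We only use their standard characterisations.
A bipartite graph on at least six vertices is a \emph{brace} if and only if it is $2$-extendable~\cite{lp}.
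A graph $G$ is a \emph{brick} if and only if it is $3$-connected and $G-x-y$ has a perfect matching for all distinct $x,y\in V(G)$~\cite{elp}.

\begin{theorem}[\cite{rst}, see also \cite{gkw}]\label{thm:ext}
A bipartite graph with a perfect matching $M$ is $\ell$-extendable if and only if its $M$-direction is strongly $\ell$-connected.
\end{theorem}

\begin{theorem}[\cite{plummer80,plummer86}]\label{thm:plummer}
A $2$-extendable bipartite graph is $3$-connected.
It retains a perfect matching after the deletion of one vertex from each colour class, or of two vertices from each colour class.
\end{theorem}

\begin{theorem}[{Egerv\'ary, see \cite[Chapter 17]{schrijver}}]\label{thm:egervary}
Let $B$ be a bipartite graph with a perfect matching and $w\colon E(B)\to\Z$.
There is a map $y\colon V(B)\to\Z$ with $y(u)+y(v)\geq w(uv)$ for all edges $uv$ such that $\sum_v y(v)$ is the maximum weight of a perfect matching of $B$.
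\end{theorem}

\section{Matching Porosity and Potentials}\label{sec:potentials}

Matching porosity is a maximum over perfect matchings, and different cuts attain it at different matchings.
To compare several cuts, we replace it by a minimum.
Throughout this section $B$ is a bipartite graph with a perfect matching.

\begin{definition}[Potential]
A \emph{potential} of $B$ is a map $\varphi\colon V(B)\to\Z$ such that $\varphi(u)\leq\varphi(v)$ for every edge $uv$ with $u\in V_1$ and $v\in V_2$.
It \emph{describes} the set of vertices on which it is odd.
Its \emph{cost} is
\[
\cost(\varphi):=\sum_{v\in V_2}\varphi(v)-\sum_{u\in V_1}\varphi(u).
\]
\end{definition}

Adding an even constant to a potential changes neither its cost nor the set it describes.

\begin{lemma}\label{lem:potential}
For every $X\subseteq V(B)$, the least cost of a potential that describes $X$ equals $\por(X)$.
\end{lemma}

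\begin{proof}
We write all edges as $uv$ with $u\in V_1$.
Let $\varphi$ describe $X$ and let $N$ be a perfect matching.
Then $\cost(\varphi)=\sum_{uv\in N}(\varphi(v)-\varphi(u))$.
All terms of this sum are non-negative, and those belonging to edges of $\partial(X)$ are odd.
Hence $\cost(\varphi)\geq\por(X)$.

For the converse, let $\chi$ be the indicator function of $X$.
Put $w(uv):=1$ if $u\in X$ and $v\notin X$, and $w(uv):=0$ otherwise.
The number $2w(uv)+\chi(v)-\chi(u)$ is $1$ for edges of $\partial(X)$ and $0$ for all other edges.
Thus every perfect matching $N$ satisfies
\[
|N\cap\partial(X)|=2w(N)+|X\cap V_2|-|X\cap V_1|.
\]
Take $y$ from Theorem~\ref{thm:egervary}, and let $\varphi:=\chi-2y$ on $V_1$ and $\varphi:=\chi+2y$ on $V_2$.
Every edge has $\varphi(v)-\varphi(u)\geq 2w(uv)+\chi(v)-\chi(u)\geq 0$, so $\varphi$ is a potential.
It describes $X$, and by the displayed equation its cost is $\por(X)$.
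\end{proof}

We apply this lemma to the three parts of an inner vertex at once.
The coordinates of $\Z^3$ are indexed by $0,1,2$, the unit vectors are $\e_0,\e_1,\e_2$, and inequalities, maxima and minima of vectors are taken coordinatewise.

\begin{definition}[Labelling]
A \emph{label} is a vector in $\Z^3$ with exactly one odd coordinate.
A \emph{labelling} of $B$ is a map $\varphi=(\varphi_0,\varphi_1,\varphi_2)$ that assigns a label to each vertex such that every $\varphi_i$ is a potential.
\end{definition}

Three potentials form a labelling precisely when the sets they describe partition $V(B)$.
Now let $i\neq j$ and $i'\neq j'$.
The only vector that lies above both $-\e_i$ and $-\e_j$ and below both $\e_{i'}$ and $\e_{j'}$ is $\zero$, which is not a label.
This is the obstruction that our reduction exploits.

\section{Braces that Encode Constraints}\label{sec:construction}

For the rest of the paper we fix an even integer $k\geq 10$ and put
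\[
r:=\lfloor k/10\rfloor,\qquad m:=k/2-3r,\qquad p:=3m+5r.
\]
These numbers satisfy
\begin{equation}\label{eq:numbers}
k=2m+6r,\qquad m\geq 2r,\qquad p\geq k+r.
\end{equation}
In this section we reduce both theorems to a question about the labels of $2p$ vertices.

\subsection{Systems of Constraints}

\begin{definition}[System]
A \emph{system} $\Sigma$ consists of disjoint finite sets $L$ and $U$ of \emph{lower} and \emph{upper variables}, four distinct variables $l_0,l_1\in L$ and $u_0,u_1\in U$, and a set of \emph{constraints}.
A constraint is a pair $(\{a,b\},\{c,d\})$ of a two-element subset of $L$ and a two-element subset of $U$.

A \emph{solution} is a map $\val\colon L\cup U\to\{0,1\}$ such that $\val(l_j)=\val(u_j)=j$ for $j\in\{0,1\}$, and every constraint $(\{a,b\},\{c,d\})$ satisfies $\val(a)=\val(b)$ or $\val(c)=\val(d)$.
\end{definition}

\begin{lemma}\label{lem:system}
It is NP-hard to decide whether a system has a solution.
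\end{lemma}

\begin{proof}
It is NP-hard to decide whether a $3$-uniform hypergraph has a $2$-colouring without a monochromatic edge~\cite{lovasz73}.
Given such a hypergraph, we take $l_0,l_1,u_0,u_1$ and, for each vertex $x$, lower variables $a_x,a'_x$ and upper variables $c_x,c'_x$.

Let $a$ be one of the new lower variables and $c$ one of the new upper variables.
The constraints $(\{a,l_0\},\{c,u_1\})$ and $(\{a,l_1\},\{c,u_0\})$ together say that $\val(a)=\val(c)$.
The constraints $(\{a,l_0\},\{c,u_0\})$ and $(\{a,l_1\},\{c,u_1\})$ together say that $\val(a)\neq\val(c)$.
In this way we require, for every vertex $x$, that
\[
\val(a_x)=\val(c_x),\qquad \val(a_x)\neq\val(c'_x),\qquad \val(a'_x)\neq\val(c_x).
\]
So $a_x$ and $c_x$ carry a colour for $x$, while $a'_x$ and $c'_x$ carry the opposite colour.
For each hyperedge $\{x,y,z\}$ we add the constraint $(\{a_x,a'_y\},\{c_x,c'_z\})$.
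It holds if and only if the colour of $x$ differs from that of $y$ or from that of $z$.
\end{proof}

\subsection{Frames and Cells}

\begin{definition}[Frame]
A \emph{frame} consists of disjoint sets $P$ and $Q$ of size $p$, pairwise disjoint subsets $P_0,P_1,P_*$ of $P$, and pairwise disjoint subsets $Q_0,Q_1,Q_*$ of $Q$, where $|P_*|=|Q_*|=2r$.
\end{definition}

From a frame and a system $\Sigma$ we construct a bipartite graph $B$ with $P\subseteq V_1$ and $Q\subseteq V_2$.
For every variable and every constraint $z$ we add $4k$ disjoint edges on new vertices, the \emph{cells} of $z$.
Each cell has its \emph{entry} in $V_2$ and its \emph{exit} in $V_1$.
We write $z^-$ for the set of entries and $z^+$ for the set of exits of the cells of $z$.
To \emph{join} two sets is to add all edges between them.
We join
\begin{enumerate}
\item $P$ to $Q$,
\item $P_*$ to $a^-$ and $a^+$ to $Q$, for every $a\in L$,
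\item $P$ to $c^-$ and $c^+$ to $Q_*$, for every $c\in U$,
\item $P_j$ to $l_j^-$ and $u_j^+$ to $Q_j$, for $j\in\{0,1\}$, and
\item $a^+\cup b^+$ to $\gamma^-$ and $\gamma^+$ to $c^-\cup d^-$, for every constraint $\gamma=(\{a,b\},\{c,d\})$.
\end{enumerate}
In each case the first set lies in $V_1$ and the second in $V_2$.
Let $G$ be obtained from $B$ by adding all edges inside $P$ and all edges inside $Q$.
Both graphs can be constructed from $\Sigma$ in polynomial time.

The cells of lower variables, of constraints and of upper variables have \emph{level} one, two and three respectively.
An edge between two different cells always leads from an exit to an entry of higher level.
A perfect matching of $B$ is \emph{standard} if it consists of all cells and a perfect matching between $P$ and $Q$.
The edges of the latter are its \emph{frame edges}.

\begin{lemma}\label{lem:brace}
The graph $B$ is a $2r$-extendable brace, and $G$ is a brick.
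\end{lemma}

\begin{proof}
Let $M$ be a standard matching and delete fewer than $2r$ vertices from the $M$-direction.
The remaining frame edges induce a complete digraph $D$.
At least one of them meets $P_*$ and at least one meets $Q_*$.
Therefore every remaining cell of a variable has an arc from $D$ and an arc to $D$.
Every variable still has a cell, so each remaining cell of a constraint has an arc from such a cell and an arc to such a cell.
Hence the remaining digraph is strongly connected.
By Theorem~\ref{thm:ext}, $B$ is both $2r$-extendable and $2$-extendable.

By Theorem~\ref{thm:plummer}, $G$ is $3$-connected, and $G-x-y$ has a perfect matching if $x$ and $y$ lie in different colour classes of $B$.
If $x,y\in V_1$, choose distinct $t,t'\in Q$ and add the edge $tt'$ to a perfect matching of $B-\{x,y,t,t'\}$.
If $x,y\in V_2$, use an edge inside $P$ instead.
\end{proof}

The next definition records what a labelling looks like on the frame.
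It does not depend on $\Sigma$.

\begin{definition}[Profile]\label{def:profile}
A \emph{profile} of a frame consists of a label $\varphi(v)$ for each $v\in P\cup Q$ and of indices $\sigma_0,\sigma_1,\tau_0,\tau_1\in\{0,1,2\}$ such that
\begin{enumerate}
\item $\varphi\leq\zero$ on $P$ and $\varphi\geq\zero$ on $Q$, and
\item $\varphi\leq-\e_{\sigma_j}$ on $P_j\cup P_*$ and $\varphi\geq\e_{\tau_j}$ on $Q_j\cup Q_*$, for $j\in\{0,1\}$.
\end{enumerate}
Its three \emph{loads} are $\load_i:=\sum_{v\in P\cup Q}|\varphi_i(v)|$.
The profile is \emph{sharp} if $\sigma_0\neq\sigma_1$, $\tau_0\neq\tau_1$,
\[
\max_{v\in P_*}\varphi(v)=-\e_{\sigma_0}-\e_{\sigma_1},\qquad\text{and}\qquad\min_{v\in Q_*}\varphi(v)=\e_{\tau_0}+\e_{\tau_1}.
\]
It \emph{respects} a standard matching $M$ if the labels at the two ends of each frame edge of $M$ are odd in the same coordinate.
\end{definition}

\subsection{From Solutions to Decompositions}

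\begin{lemma}\label{lem:yes}
Suppose that $\Sigma$ has a solution and that the frame has a profile whose loads are at most $k$.
Then $\pmw(B)\leq\pmw(G)\leq k$.
If the profile respects a standard matching $M$, then also $\Mpmw(B)\leq k$.
\end{lemma}

\begin{proof}
We extend the profile to a labelling of $B$, giving both ends of all cells of $z$ the same label $\varphi(z)$.
A lower variable of value $j$ receives $-\e_{\sigma_j}$, and an upper variable of value $j$ receives $\e_{\tau_j}$.
A constraint $\gamma=(\{a,b\},\{c,d\})$ receives $\varphi(a)$ if $\val(a)=\val(b)$.
Otherwise $\val(c)=\val(d)$, and it receives $\varphi(c)$.
In both cases $\varphi(\gamma)$ lies above $\varphi(a)$ and $\varphi(b)$ and below $\varphi(c)$ and $\varphi(d)$.
The inequalities for all other edges follow from Definition~\ref{def:profile}.
So $\varphi$ is a labelling.
The cells contribute nothing to the costs, hence $\cost(\varphi_i)=\load_i\leq k$.
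Let $X_i$ be the set described by $\varphi_i$.

Fix $i$.
On the cells, $\varphi_i$ takes only the values $-1$, $0$ and $1$.
We set the non-zero values to $0$, one cell at a time.
First we treat the cells of value $-1$ in order of decreasing level.
When a cell is treated, all neighbours of its exit outside the cell have non-negative values, so raising the cell to $0$ leaves a potential.
Then we treat the cells of value $1$ in order of increasing level.
Now all neighbours of the entry outside the cell have non-positive values, so lowering the cell to $0$ again leaves a potential.
None of these steps changes the cost or the values on the frame.

Let $\psi$ be any of these potentials, including $\varphi_i$, and let $Y$ be the set it describes.
We claim that $Y$ has porosity at most $k$ even in $G$.
Put $y:=-\psi$ on $V_1$ and $y:=\psi$ on $V_2$.
Then $y(u)+y(v)\geq 0$ for all edges $uv$ of $B$.
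The same holds for the other edges of $G$, because $y\geq 0$ on $P\cup Q$.
For $uv\in\partial(Y)$ this sum is odd.
So a perfect matching of $G$ has at most $\sum_v y(v)=\cost(\psi)\leq k$ edges in $\partial(Y)$, as claimed.

After the last step the described set is $X_i\cap(P\cup Q)$.
It has at most $\load_i\leq k$ vertices, so all of its subsets have porosity at most $k$.
We split it into single vertices or, if the profile respects $M$, into frame edges of $M$.
Altogether we have partitioned $X_i$ into pieces $Z_1,\dots,Z_n$ of size at most two, starting with the cells in the order of treatment, such that each set $Z_j\cup\dots\cup Z_n$ has porosity at most $k$ in $G$.

These unions, the pieces and the single vertices are the leaf sets of the subtrees of a rooted binary tree on $X_i$.
The set $X_i$ is non-empty, since the other two sets contain at most $2k<2p$ vertices of the frame.
Making the three roots adjacent to a new vertex gives a decomposition of $G$ of width at most $k$.
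It is an $M$-decomposition if the profile respects $M$.
Finally, $B$ is a spanning subgraph of $G$, so no set has larger porosity in $B$ than in $G$.
\end{proof}

\subsection{From Decompositions to Solutions}

A decomposition may separate the two ends of a cell, or treat the cells of one variable differently.
Potentials allow us to ignore this, because only few cells can contribute to their cost.

\begin{lemma}\label{lem:no}
Suppose that $B$ has a decomposition of width $K<k+r$.
Then the frame has a profile with the following properties.
\begin{enumerate}
\item Its loads are at most $K$.
\item If the decomposition is an $M$-decomposition for a standard matching $M$, then the profile respects $M$.
\item If the profile is sharp, then $\Sigma$ has a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:numbers} we have $K<p$.
Direct each edge of the decomposition tree towards the side containing more than $p$ of the $2p$ frame vertices, if there is such a side.
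Some vertex of the tree has no outgoing edge.
It is not a leaf, and each of its parts $X_0,X_1,X_2$ contains at most $p$ frame vertices.
It is not adjacent to two leaves either, as $2p-2>p$.
Hence, in an $M$-decomposition, each part is a union of edges of $M$.

By Lemma~\ref{lem:potential} there are potentials $\varphi_i$ of cost at most $K$ that describe the sets $X_i$.
Fix $i$ and let $\theta$ be the largest value of $\varphi_i$ on $P$.
Since $P$ is joined to $Q$, we have $\varphi_i\geq\theta$ on $Q$.
Define the \emph{slack} of a cell to be the value at its entry minus the value at its exit, which is a non-negative integer.
As $|P|=|Q|$, we obtain
\begin{equation}\label{eq:cost}
\sum_{v\in P\cup Q}|\varphi_i(v)-\theta|\;+\;\text{(total slack of all cells)}\;=\;\cost(\varphi_i)\;\leq\;K.
\end{equation}
If $\theta$ were odd, each of the at least $p$ frame vertices outside $X_i$ would contribute to the first sum, contradicting $K<p$.
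So $\theta$ is even, and we may assume $\theta=0$.
Then $\varphi_i$ vanishes on some vertex of $P$.
By \eqref{eq:cost} and $|Q|>K$, it also vanishes on some vertex of $Q$.

Having done this for all three coordinates, we have a labelling $\varphi$ with $\varphi\leq\zero$ on $P$ and $\varphi\geq\zero$ on $Q$.
By \eqref{eq:cost}, at most $3K<4k$ cells have positive slack in some coordinate.
So for every variable and every constraint $z$ we can choose a cell whose two ends have the same label.
We call this label $\varphi(z)$.
For $a\in L$ and $c\in U$, the edges of $B$ give
\begin{equation}\label{eq:box}
\max_{v\in P_*}\varphi(v)\leq\varphi(a)\leq\min_{v\in Q}\varphi(v)=\zero
\quad\text{and}\quad
\zero=\max_{v\in P}\varphi(v)\leq\varphi(c)\leq\min_{v\in Q_*}\varphi(v).
\end{equation}
Let $\sigma_j$ and $\tau_j$ be the indices of the odd coordinates of $\varphi(l_j)$ and $\varphi(u_j)$ respectively.
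By \eqref{eq:box}, $\varphi(l_j)\leq-\e_{\sigma_j}$ and $\varphi(u_j)\geq\e_{\tau_j}$.
Since $P_j\cup P_*$ is joined to $l_j^-$ and $u_j^+$ is joined to $Q_j\cup Q_*$, the restriction of $\varphi$ to the frame is a profile.
It satisfies i) by \eqref{eq:cost}, and ii) by the choice of the parts.

Suppose that the profile is sharp.
The only labels between $-\e_{\sigma_0}-\e_{\sigma_1}$ and $\zero$ are $-\e_{\sigma_0}$ and $-\e_{\sigma_1}$.
So, by \eqref{eq:box}, each $a\in L$ has $\varphi(a)=-\e_{\sigma_j}$ for a unique $j$, and we put $\val(a):=j$.
Likewise each $c\in U$ has $\varphi(c)=\e_{\tau_j}$ for a unique $j$, and we put $\val(c):=j$.
Then $\val(l_j)=\val(u_j)=j$.
If some constraint $\gamma=(\{a,b\},\{c,d\})$ had $\val(a)\neq\val(b)$ and $\val(c)\neq\val(d)$, then
\[
\zero=\max\{\varphi(a),\varphi(b)\}\leq\varphi(\gamma)\leq\min\{\varphi(c),\varphi(d)\}=\zero.
\]
This is impossible because $\varphi(\gamma)$ has an odd coordinate.
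Thus $\val$ is a solution.
\end{proof}

\section{Hardness of Perfect Matching Width}\label{sec:pmw}

In view of Lemmas~\ref{lem:yes} and~\ref{lem:no}, we need a frame that has a profile with loads $k$ and in which all profiles with slightly larger loads are sharp.
In this section we use the frame with
\[
|P_0|=|Q_0|=m,\qquad |P_1|=|Q_1|=2m+3r,\qquad |P_*|=|Q_*|=2r.
\]
These sets partition $P$ and $Q$.
The unequal sizes make $P_*$ and $Q_*$ contribute to different pairs of loads.
As a result, an uneven distribution of one of them cannot be fully compensated by the other.

\begin{lemma}\label{lem:frame1}
This frame has a profile whose loads all equal $k$.
Every profile whose loads are smaller than $k+r/2$ is sharp.
\end{lemma}

\begin{proof}
Take $\sigma_0=\tau_0=0$, $\sigma_1=1$ and $\tau_1=2$.
Label $P_0,P_1,Q_0,Q_1$ by $-\e_0,-\e_1,\e_0,\e_2$ respectively.
Label one half of $P_*$ by $-\e_0-2\e_1$ and the other half by $-2\e_0-\e_1$.
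Label one half of $Q_*$ by $\e_0+2\e_2$ and the other half by $2\e_0+\e_2$.
This is a profile, and each of its loads is $2m+6r=k$.

Now consider any profile with loads at most $k+\delta$, where $0\leq\delta<r/2$.
By \eqref{eq:numbers}, its loads are smaller than $p$.
If $\sigma_0=\sigma_1$, then all $p$ vertices of $P$ contribute to the same load.
Hence $\sigma_0\neq\sigma_1$, and similarly $\tau_0\neq\tau_1$.
If $\sigma_1=\tau_j$ for some $j$, then the corresponding load is at least
\[
|P_1\cup P_*|+|Q_j\cup Q_*|\geq 3m+7r>p.
\]
Hence $\sigma_1\notin\{\tau_0,\tau_1\}$, and similarly $\tau_1\notin\{\sigma_0,\sigma_1\}$.
There are only three coordinates, so after renaming them we have $\sigma_0=\tau_0=0$, $\sigma_1=1$ and $\tau_1=2$.

Put $\alpha_i:=\sum_{v\in P_*}|\varphi_i(v)|$ and $\beta_i:=\sum_{v\in Q_*}|\varphi_i(v)|$.
Each vertex of $P_0\cup Q_0$ contributes at least one to $\load_0$, each vertex of $P_1$ to $\load_1$, and each vertex of $Q_1$ to $\load_2$.
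Therefore
\[
\alpha_0+\beta_0\leq 6r+\delta,\qquad
\alpha_1+\beta_1\leq 3r+\delta,\qquad
\alpha_2+\beta_2\leq 3r+\delta.
\]
For $v\in Q_*$ the numbers $\varphi_0(v)$ and $\varphi_2(v)$ are positive and not both odd, so their sum is at least three.
Thus $\beta_0+\beta_2\geq 6r$ and $\beta_2\geq 2r$.
It follows that
\[
\alpha_0\leq\beta_2+\delta\leq 3r+2\delta<4r,\qquad
\alpha_1\leq 3r+\delta<4r,\qquad
\alpha_2\leq r+\delta<2r.
\]
On the $2r$ vertices of $P_*$ we have $\varphi\leq-\e_0-\e_1$.
By the three strict inequalities, some vertex of $P_*$ has $\varphi_0=-1$, some vertex has $\varphi_1=-1$, and some vertex has $\varphi_2=0$.
So the maximum of the labels on $P_*$ is $-\e_0-\e_1$.
Exchanging the roles of $P$ and $Q$, and of the coordinates $1$ and $2$, shows that the minimum of the labels on $Q_*$ is $\e_0+\e_2$.
\end{proof}

We can now deduce the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
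Given a system $\Sigma$, construct $B$ and $G$ from the frame above.
By Lemma~\ref{lem:brace}, $B$ is a $2r$-extendable brace and $G$ is a brick.
As $B$ is a spanning subgraph of $G$, we have $\pmw(B)\leq\pmw(G)$.

If $\Sigma$ has a solution, then both widths are at most $k$ by Lemmas~\ref{lem:yes} and~\ref{lem:frame1}.
If one of the widths is smaller than $k+r/2$, then so is $\pmw(B)$.
In that case the profile provided by Lemma~\ref{lem:no} is sharp by Lemma~\ref{lem:frame1}, and so $\Sigma$ has a solution.
The theorem follows from Lemma~\ref{lem:system}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The width of a given decomposition can be computed in polynomial time, so the problems in i) belong to NP.
Theorem~\ref{thm:main} shows hardness for every even threshold $k\geq 10$.
For even $k\geq 30$ we have $r/2>1$, so it also shows hardness for the threshold $k+1$.

For ii), choose $k=10r$ so large that $ck+d<k+r/2$.
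Suppose that an algorithm as described exists, and run it for the polynomial number of steps that suffices on inputs of width at most $k$.
If $\pmw(G)\leq k$, it returns a decomposition of width smaller than $k+r/2$.
If $\pmw(G)\geq k+r/2$, no such decomposition exists.
This distinguishes the two cases of Theorem~\ref{thm:main} in polynomial time.
\end{proof}

\section{\texorpdfstring{$M$}{M}-Perfect Matching Width and Cyclewidth}\label{sec:Mpmw}

The decompositions of the previous section are not $M$-decompositions for any $M$, because two of their three parts contain different numbers of vertices from $V_1$ and $V_2$.
We therefore change the frame.
Let
\[
|P_0|=|P_1|=|Q_0|=|Q_1|=m,\qquad |P_*|=|Q_*|=2r,
\]
and let $P_2$ and $Q_2$ consist of the remaining $m+3r$ vertices of $P$ and of $Q$.
For $j\in\{0,1,2,*\}$ choose a perfect matching $M_j$ between $P_j$ and $Q_j$.
Let $M$ be the standard matching with these frame edges.

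\begin{lemma}\label{lem:frame2}
This frame has a profile that respects $M$ and whose loads all equal $k$.
Every profile that respects $M$ and whose loads are smaller than $k+r$ is sharp.
\end{lemma}

\begin{proof}
Take $\sigma_j=\tau_j=j$ for $j\in\{0,1\}$.
Label $Q_0,Q_1,Q_2$ by $\e_0,\e_1,\e_2$ respectively.
Label one half of $Q_*$ by $\e_0+2\e_1$ and the other half by $2\e_0+\e_1$.
Give each vertex of $P$ the negative of the label of its partner in $M$.
This profile respects $M$, and each of its loads is $2m+6r=k$.

Now consider any profile that respects $M$ and has loads smaller than $k+r$.
The \emph{charge} of a frame edge $st$, where $s\in P$ and $t\in Q$, is the vector $\varphi(t)-\varphi(s)$.
Its entries are even and non-negative, and the entry in the coordinate where both labels are odd is at least two.
The charges sum to $(\load_0,\load_1,\load_2)$.

For $j\in\{0,1\}$, each edge of $M_j\cup M_*$ has charge at least two in coordinate $\sigma_j$ and in coordinate $\tau_j$.
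A coordinate belonging to both $\{\sigma_0,\tau_0\}$ and $\{\sigma_1,\tau_1\}$ would thus have load at least $2(2m+2r)\geq k+2r$.
So these two sets are disjoint.

At a vertex of $P_*$, the coordinates $\sigma_0$ and $\sigma_1$ are non-zero and not both odd, so their absolute values sum to at least three.
The same holds at a vertex of $Q_*$ for $\tau_0$ and $\tau_1$.
Counting six for each edge of $M_*$ and two for every other frame edge already accounts for
\[
6\cdot 2r+2(3m+3r)=3k
\]
of the sum of the three loads.
The excess over this count is therefore smaller than $3r$.
If $\sigma_j\neq\tau_j$ for some $j$, the edges of $M_j$ would cause an excess of at least $2m\geq 4r$.
Hence we may assume that $\sigma_j=\tau_j=j$ for $j\in\{0,1\}$.
If every edge of $M_*$ had positive charge in coordinate $2$, the excess would again be at least $4r$.
So $\varphi_2$ vanishes at both ends of some edge of $M_*$.

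Finally, let $j\in\{0,1\}$.
The edges of $M_j$ contribute at least $2m$ to $\load_j$, so the $2r$ edges of $M_*$ contribute less than $7r$.
One of them thus has charge exactly two in coordinate $j$.
For this edge, $\varphi_j=-1$ at its end in $P_*$ and $\varphi_j=1$ at its end in $Q_*$.
Altogether, the maximum of the labels on $P_*$ is $-\e_0-\e_1$, and the minimum on $Q_*$ is $\e_0+\e_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
Given a system $\Sigma$, construct the brace $B$ and the matching $M$ from this frame.
If $\Sigma$ has a solution, then $\Mpmw(B)\leq k$ by Lemmas~\ref{lem:yes} and~\ref{lem:frame2}.
If $\Mpmw(B)<k+r$, then $\Sigma$ has a solution by Lemmas~\ref{lem:no} and~\ref{lem:frame2}.
With Lemma~\ref{lem:system} this proves the first statement, and passing to the $M$-direction proves it for cyclewidth.

Every cut of an $M$-decomposition has a side that is a single vertex or a union of edges of $M$.
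So a width larger than one is even, and an odd threshold $w\geq 11$ is equivalent to the threshold $w-1$.
Both decision problems belong to NP, since matching porosity can be computed in polynomial time and every loopless digraph is the $M$-direction of some bipartite graph.
\end{proof}

\end{document}
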